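\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\eps}{\varepsilon}

\title{The Most Frequent Pinnacle Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The pinnacle set of a permutation consists of the values at its peaks. Davis, Nelson, Petersen, and Tenner bounded the number of permutations of $[n]$ with a given pinnacle set in terms of the size of that set, and asked which size $d(n)$ gives the largest count. We show that $n/d(n)$ tends to $1+(1+\sqrt2)\log(1+\sqrt2)$, and we give an explicit formula that determines $d(n)$ unless a certain fractional part is below $1/(8n)$. Without that proviso the formula first fails at $n=357$. After one correction term is added, it is exact, and the most frequent pinnacle set is unique, for all but $O(\log\log x)$ integers $n\le x$. We also find the largest count asymptotically.
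\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $S_n$ for the set of permutations $w=w(1)\cdots w(n)$ of $[n]=\{1,\ldots,n\}$. A \emph{pinnacle} of $w$ is a letter $w(i)$ with $w(i-1)<w(i)>w(i+1)$, and $\Pin(w)$ is the set of all pinnacles. For $S\subseteq[n]$, let
\[
p_S(n)=|\{w\in S_n:\Pin(w)=S\}|.
\]
This number vanishes unless $2|S|<n$.

\begin{defn}
A \emph{most frequent pinnacle set} for $n$ is a set $S$ that maximizes $p_S(n)$. The smallest size of such a set is denoted $d(n)$.
\end{defn}

\begin{example}
For $n=7$ the most frequent pinnacle set is $\{6,7\}$, which belongs to $1200$ permutations. Hence $d(7)=2$.
\end{example}

Davis, Nelson, Petersen, and Tenner \cite{DNPT} proved that if $|S|=d$ and $2d<n$, then
\begin{equation}\label{eq:dnpt}
p_S(n)\le a(n,d):=d!\,(d+1)!\,2^{n-2d-1}S(n-d,d+1),
\end{equation}
with equality for the interval $[n-d+1,n]$. Here $S(m,k)$ is a Stirling number of the second kind. This reduces the search for a most frequent set to the choice of $d$. Their computations suggested that $d(n)\approx n/3.13$. They also found that $d(n)$ is constant on plateaus of width three or four, in a pattern that is almost, but not exactly, periodic. They left the following open \cite[Question 4.1]{DNPT}.

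\begin{question}\label{q:main}
How does $d(n)$ grow, and can it be written in a simple form?
\end{question}

The corresponding extremal problem for peak positions was solved by Kasraoui \cite{Kasraoui}. For pinnacles, later work has produced formulas and fast algorithms for $p_S(n)$ \cite{DHHIN,DLMSSS,FNT,Fang,Minnich}, and Falque, Novelli, and Thibon \cite{FNT} showed that $p_S(n)$ is monotone in the componentwise order on sets of one size. To our knowledge, even the existence of $\lim n/d(n)$ has not been proved.

Our answer involves the constants $L=\log(1+\sqrt2)$,
\begin{align*}
\lambda&=1+(1+\sqrt2)L=3.1278240673\ldots,\\
b&=1+\Bigl(2+\frac{7\sqrt2}{4}\Bigr)L-\frac{L}{1-(\sqrt2-1)L}=3.5558775192\ldots.
\end{align*}
The first result applies to every $n$.

\begin{thm}[The most frequent pinnacle set]\label{thm:all}
Let $n\ge1$ and $y=(n-b)/\lambda$.
\begin{enumerate}
\item[(a)] If $y-\lfloor y\rfloor\ge 1/(8n)$, then the only most frequent pinnacle set is $[n-d+1,n]$ with $d=\lceil y\rceil$. Otherwise, each most frequent pinnacle set is $[n-d+1,n]$ with $d=\lfloor y\rfloor$ or $d=\lfloor y\rfloor+1$.
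\item[(b)] We have $d(n)=\lceil y\rceil$ for all $n\le356$, but $d(357)=113=\lceil y\rceil-1$. No floor or ceiling of a linear function of $n$ equals $d(n)$ for all $n$.
\end{enumerate}
\end{thm}

In particular $d(n)=n/\lambda+O(1)$. Corollary~\ref{cor:plateaus} uses the same estimates to explain the plateaus. A single correction term accounts for $n=357$, and it leaves very little undecided.

\begin{thm}[A corrected formula]\label{thm:exact}
Let $c\approx0.056216$ and $c_1\approx2.6652$ be the constants defined in \eqref{eq:c}. For all but $O(\log\log x)$ integers $n\le x$, the most frequent pinnacle set is unique and
\[
d(n)=\left\lceil \frac{n-b}{\lambda}-\frac{c}{n+c_1}\right\rceil .
\]
More precisely, there is a $\delta>0$ such that, for all large $X$, the interval $[X,X^{1+\delta}]$ contains at most four exceptions.
\end{thm}

We know of no exception, but we have not been able to prove that there are none. Knowing $d(n)$ also turns \eqref{eq:dnpt} into a sharp bound that does not mention $|S|$.

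\begin{thm}[The uniform upper bound]\label{thm:max}
As $n\to\infty$,
\[
\max_{S\subseteq[n]}p_S(n)=\bigl(C+O(1/n)\bigr)\frac{n!}{(\sqrt2-1+L)^n},
\]
where $C=(1+\sqrt2)\big/\sqrt{\lambda(1-(\sqrt2-1)L)}\approx1.7131$.
\end{thm}

Section~\ref{sec:thresholds} reduces the problem to a sequence of real thresholds, and Section~\ref{sec:estimates} locates them. The three theorems are deduced in Section~\ref{sec:formulas}, and Section~\ref{sec:further} records what remains open.

\begin{rem}[Related methods]
Saddle point estimates for $S(m,k)$ go back to Moser and Wyman \cite{MW}. Canfield and Pomerance \cite{CP} bounded the number of rows of the Stirling triangle with a tied maximum by treating ties as lattice points near a smooth curve; see also \cite{KMR}. Theorem~\ref{thm:exact} follows that plan. The use of integer determinants to count such points comes from Jarn\'ik \cite{Jarnik} and from Bombieri and Pila \cite{BP}, and Wilkie \cite{Wilkie} obtained a doubly logarithmic bound for integer points on certain transcendental curves. Our curve is a hyperbola, so we need a transcendence measure for $L$ as well.
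\end{rem}

\section{Thresholds between consecutive sizes}\label{sec:thresholds}

\subsection{Sets of a fixed size}

To discuss uniqueness we need a strict form of \eqref{eq:dnpt}. The exchange of consecutive letters used here appears in \cite{FNT}.

\begin{lemma}[Strict upper bound]\label{lem:strict}
If $S\subseteq[n]$ has size $d<n/2$ and $S\ne[n-d+1,n]$, then $p_S(n)<a(n,d)$.
\end{lemma}

\begin{proof}
Suppose that $s\in S$ and $s+1\in[n]\setminus S$. If $\Pin(w)=S$, then $s$ and $s+1$ are not adjacent in $w$. Exchanging them therefore preserves every comparison of adjacent letters, and it replaces the pinnacle $s$ by $s+1$. This map is injective.

A sequence of such replacements takes $S$ to $[n-d+1,n]$, and the last one has $s=n-d$. The last injection misses every permutation in which $n-d$ and $n-d+1$ are adjacent. One such permutation has pinnacle set $[n-d+1,n]$: put $n-d$ first, put $n-d+1,\ldots,n$ in positions $2,4,\ldots,2d$, and fill in the remaining letters in increasing order.
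\end{proof}

\subsection{Comparing two sizes}

Let $g(x)=e^{2x}-6e^x+1$. Write $(t-1)^d(t^2-6t+1)=\sum_j f_jt^j$, and for real $M$ define
\[
F_d(M)=\sum_{j=1}^{d+2}f_j\,j^M .
\]

\begin{prop}[Thresholds]\label{prop:threshold}
For each $d\ge0$, the function $F_d$ has exactly one zero $M_d$ in $(d,\infty)$. Put $\tau_d=M_d+d+1$. For $n>2d$, the difference $a(n,d+1)-a(n,d)$ has the same sign as $n-\tau_d$.
\end{prop}

\begin{proof}
Let $T(M,k)=k!\,S(M,k)=M!\,[x^M](e^x-1)^k$. Since $g=(e^x-1)^2-4(e^x-1)-4$, for integers $M\ge1$ we have
\[
F_d(M)=T(M,d+2)-4T(M,d+1)-4T(M,d).
\]
The recurrence $T(M+1,d+1)=(d+1)(T(M,d+1)+T(M,d))$ now gives
\[
a(n,d+1)-a(n,d)=2^{n-2d-3}(d+1)!\,F_d(n-d-1)
\]
for $n\ge2$ and $n>2d$. The case $n=1$ of the proposition is trivial.

We have $F_0(M)=2^M-6$. For $d\ge1$, the function $F_d$ is a sum of $d+2$ real exponentials, so it has at most $d+1$ real zeros, counted with multiplicity. It vanishes at $1,\ldots,d-1$, it equals $-4\,d!$ at $d$, and it is positive for large $M$. The number of zeros in $(d,\infty)$ is thus odd and at most two. So there is exactly one, and $F_d$ changes there from negative to positive.
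\end{proof}

We will see in Proposition~\ref{prop:location} that the $\tau_d$ increase. Together with Lemma~\ref{lem:strict}, this gives
\begin{equation}\label{eq:count}
d(n)=|\{d\ge0:\tau_d<n\}|.
\end{equation}
Moreover, the most frequent pinnacle set is unique unless $n=\tau_d$ for some $d$. In that case there are exactly two, of sizes $d$ and $d+1$.

\section{Estimates for the thresholds}\label{sec:estimates}

The expected number of peaks suggests no particular constant here; the constant $\lambda$ comes from placing a saddle point at the positive zero of $g$. We integrate by parts once, which removes the cancellation caused by that zero and makes explicit estimates practical. The decimals below are rounded values of explicit elementary expressions.

\subsection{An integral identity}

Let $r=2L$, so that $e^r=3+2\sqrt2$ and $g(\pm r)=0$. Let $\mu=\lambda-1=r/(1-e^{-r})$ and $\vartheta=x\frac{d}{dx}$, and define
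\[
h(x)=\frac{x}{1-e^{-x}}-\mu,\qquad B(x)=\frac{g(x)}{h(x)}.
\]
The function $h$ has a simple zero at $r$, with
\[
K_2:=\vartheta h(r)=L(1+\sqrt2-L),\qquad K_3:=\vartheta^2h(r)=(1+\sqrt2)L-3L^2+2\sqrt2L^3 .
\]
Numerically, $K_2\approx1.351005$ and $K_3\approx1.733900$. At $x=r$ we find
\[
\frac{\vartheta B}{B}=\frac{\vartheta^2g}{2\vartheta g}-\frac{K_3}{2K_2}
=\frac12+\Bigl(2+\frac{3\sqrt2}4\Bigr)L-\frac{K_3}{2K_2}=b-1 .
\]
Hence there is a unique constant $\beta$ for which
\[
\eta=\frac{\vartheta B}{B}-(b-1)-\beta h
\]
vanishes to second order at $r$. With $x=re^s$, the expansions are
\begin{align*}
h&=1.351005s+0.866950s^2+0.379135s^3+0.108893s^4+\cdots,\\
\vartheta B/B&=2.555878+2.793281s+1.716521s^2+0.789320s^3+0.264457s^4+\cdots,\\
\eta&=-0.075948s^2+0.005437s^3+0.039314s^4+\cdots,
\end{align*}
and $\beta\approx2.067558$. Let $-\kappa$ be the coefficient of $s^2$ in $\eta$.

For $f$ analytic at $r$, put $f^*=(f-f(r))/h$ and $\Dcal f=-\vartheta f^*$. We define
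\begin{equation}\label{eq:c}
c=\Dcal\eta(r)=\frac{\kappa}{K_2},\qquad c'=\Dcal^2\eta(r),\qquad c_1=\lambda\Bigl(\beta-\frac{c'}{c}\Bigr)-b .
\end{equation}
Thus $c\approx0.056216$, $c'\approx0.004419$, and $c_1\approx2.6652$.

For the rest of this section we use the notation
\[
D=d+\beta,\qquad \eps=M-\mu d-(b-1),\qquad z=e^{i\theta},\qquad x=rz,\qquad \sigma=2\sin(\theta/2).
\]
When $M=M_d$, we have $\eps=\tau_d-\lambda d-b$. For $|\theta|\le\pi$, let
\[
W(\theta)=\Bigl(\frac{e^x-1}{e^r-1}\Bigr)^{d}\,\frac{B(x)}{B(r)}\,e^{-iM\theta}.
\]
The proof of Lemma~\ref{lem:eta} below shows that $r$ is the only zero of $h$ on $|x|=r$. So $W$ is smooth, $W(\pm\pi)=0$, and $W(-\theta)=\overline{W(\theta)}$. Since $\vartheta\log(e^x-1)=h+\mu$, we also have
\begin{equation}\label{eq:ode}
W'=i\,(Dh+\eta-\eps)\,W .
\end{equation}

\begin{lemma}[Integral form]\label{lem:integral}
If $M\ge D$, then $F_d(M)$ is a positive multiple of
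\[
\Lambda=\re\int_0^\pi(\eps-\eta)W\,d\theta+R,\qquad\text{where }|R|\le4^{-d}.
\]
\end{lemma}

\begin{proof}
Hankel's formula gives
\[
\frac{F_d(M)}{\Gamma(M+1)}=\frac1{2\pi i}\int (e^x-1)^dg(x)\,x^{-M-1}\,dx,
\]
where the contour consists of the circle $|x|=r$ and the two sides of the ray $(-\infty,-r]$. On the ray, $|e^x-1|\le1$ and $0\le g\le1$, so its contribution is at most $r^{-M}/(\pi M)$ in absolute value. The circle contributes
\[
\frac{(e^r-1)^dB(r)}{2\pi r^M}\int_{-\pi}^{\pi}hW\,d\theta .
\]
Integrating \eqref{eq:ode} shows that $D\int_{-\pi}^\pi hW\,d\theta=2\re\int_0^\pi(\eps-\eta)W\,d\theta$. Multiply through by $\pi Dr^M/((e^r-1)^dB(r))$, and use $e^r-1>4$ and $B(r)=rg'(r)/K_2>1$.
\end{proof}

\subsection{Bounds on the circle}

\begin{lemma}[The function $\eta$]\label{lem:eta}
For $0\le\theta<\pi$,
\[
\eta=(z-1)^2\Bigl(Q(z)-\frac1{4(1+z)}\Bigr)\qquad\text{with }|Q(z)|\le0.17 .
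\]
If $\sigma\le1$, then $|\eta-\kappa\sigma^2|\le\sigma^3/6$.
\end{lemma}

\begin{proof}
Write $h=\psi/(1-e^{-x})$ with $\psi=x-\mu+\mu e^{-x}$. By convexity, the real zeros of $\psi$ are $0$ and $r$. All its zeros are simple, since $\psi'=1+x-\mu$ at a zero. If $\mu+u+iv$ is a zero with $v>0$, then $(u+iv)e^{u+iv}=-\mu e^{-\mu}$, so
\[
u=-v\cot v,\qquad \frac{v}{\sin v}\,e^{-v\cot v}=\mu e^{-\mu}<e^{-1}.
\]
Thus $\sin v>0$. The expression $\frac{v}{\sin v}e^{-v\cot v}$ has logarithmic derivative $((1-v\cot v)^2+v^2)/v>0$, and it tends to $e^{-1}$ as $v\to0$. So there is no zero with $0<v<2\pi$, and at most one with $2\pi j\le v<2\pi(j+1)$ for each $j\ge1$.

Up to an additive constant,
\[
\eta=\vartheta\log g+\vartheta\log(1-e^{-x})-\beta\,\vartheta\log(e^x-1)-\vartheta\log\psi .
\]
The zeros of $g$ are $\pm r+2\pi ij$ with $j\in\mathbb Z$. Hadamard's factorization theorem therefore shows that
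\[
P(z):=\eta-\frac{z}{1+z}=\sum_{k\ge0}\gamma_kz^k,\qquad \gamma_k=-\sum_\omega n_\omega\Bigl(\frac r\omega\Bigr)^k\quad(k\ge2).
\]
Here $\omega$ runs over nonreal zeros, and the weights $n_\omega$ with $2\pi j\le|\im\omega|<2\pi(j+1)$ have total absolute value at most $2(2+(\beta-1)+1)<8.14$. Consequently
\[
|\gamma_k|\le8.14\,\zeta(k)(r/2\pi)^k\le8.2\cdot0.281^k\qquad(k\ge8).
\]
Expanding at $z=0$ gives the earlier coefficients:
\[
\begin{array}{c|cccccc}
k&2&3&4&5&6&7\\\hline
\gamma_k&-0.01911&0.01553&0.00793&-0.00114&-0.00131&0.00007
\end{array}
\]
It follows that $\sum\binom k2|\gamma_k|<0.17$ and $\sum\binom k3|\gamma_k|<0.125$.

Since $\eta$ vanishes to second order at $z=1$, we have
\begin{equation}\label{eq:P}
P(z)=-\tfrac12-\tfrac14(z-1)+(z-1)^2Q(z),\qquad Q(z)=\sum_{k\ge2}\gamma_k\sum_{j=0}^{k-2}(k-1-j)z^j .
\end{equation}
The inner polynomial has positive coefficients, and at $z=1$ it has value $\binom k2$ and derivative $\binom k3$. Hence $|Q(z)|\le0.17$ and $|Q(z)-Q(1)|\le0.125\sigma$. Adding $z/(1+z)$ to \eqref{eq:P} gives the first claim.

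Finally, $(z-1)^2=-z\sigma^2$ and $Q(1)=\frac18-\kappa\approx0.04905$, so
\[
\frac{\eta}{\sigma^2}-\kappa=(z-1)\Bigl(\frac1{16}-Q(1)-\frac{i}{16}\tan\frac\theta2\Bigr)-z\bigl(Q(z)-Q(1)\bigr).
\]
For $\sigma\le1$, this has modulus at most $(0.04+0.125)\sigma\le\sigma/6$.
\end{proof}

Next let $\Phi(\theta)=i\int_0^\theta h(re^{it})\,dt$, so that $e^{\Phi}=e^{-i\mu\theta}(e^x-1)/(e^r-1)$.

\begin{lemma}[The function $\Phi$]\label{lem:phi}
For $0\le\theta\le\pi$,
\[
0\le\re\Phi+\frac{K_2}2\sigma^2\le0.0588\,\sigma^4,\qquad |\im\Phi|\le\frac{K_3}6\theta^3 .
\]
\end{lemma}

\begin{proof}
Put $q_j=L^2/(L^2+\pi^2j^2)$ and $v_j=q_j(1-q_j)<1/12$. The product formula for $\sinh$ gives
\[
\Phi=L(z-1-i\theta)+\sum_{j\ge1}\bigl(\log(1-q_j+q_jz^2)-2iq_j\theta\bigr).
\]
Therefore $K_2=L+4\sum v_j$ and $K_3=L+8\sum v_j(1-2q_j)$, while
\begin{align*}
\re\Phi&=-\frac L2\sigma^2+\frac12\sum_j\log(1-4v_j\sin^2\theta),\\
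-\im\Phi'&=L(1-\cos\theta)+\sum_j\frac{4v_j(1-2q_j)\sin^2\theta}{1-4v_j\sin^2\theta}.
\end{align*}
Now $\sin^2\theta=\sigma^2-\sigma^4/4$, so $e^{-4v_j\sigma^2}\le1-4v_j\sin^2\theta\le e^{-4v_j\sigma^2+v_j\sigma^4}$. As $(K_2-L)/8<0.0588$, this proves the first claim. The inequality $1/\sin^2\theta\ge1/\theta^2+1/3$ gives $0\le-\im\Phi'\le K_3\theta^2/2$, which proves the second.
\end{proof}

Write $W=\cos(\theta/2)\Wt$, so that $W\,d\theta=\Wt\,d\sigma$. Put $u=\sigma\sqrt D$ and $G=e^{-K_2u^2/2}$. Note that $\sigma\le1$ corresponds to $\theta\le\pi/3$.

\begin{lemma}[Gaussian approximation]\label{lem:gauss}
Suppose that $d\ge10$ and $|\eps|\le0.21/D$. For $0\le\theta\le\pi/3$,
\[
|\Wt|\le e^{-0.6u^2},\qquad|\re\Wt-G|\le\frac{0.21u^2+0.07u^4+0.06u^6}{D}\,e^{-0.6u^2}.
\]
For $\pi/3\le\theta<\pi$, we have $|(\eps-\eta)W|\le0.47e^{-0.616D}$.
\end{lemma}

\begin{proof}
Since $z/(1+z)=\frac12+\frac i2\tan(\theta/2)$, integrating \eqref{eq:ode} and using \eqref{eq:P} gives
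\[
\log\Wt=D\Phi-i\eps\theta-\tfrac14(z-1-i\theta)+E,\qquad|E|\le0.34(\theta-\sin\theta).
\]
The third term has real part $\sigma^2/8$ and imaginary part $(\theta-\sin\theta)/4$. Throughout, $D>12$.

First let $\theta\le\pi/3$. Then $\theta\le\frac\pi3\sigma$, so $|E|\le0.07\sigma^3$. By Lemma~\ref{lem:phi},
\[
0\le\log\frac{|\Wt|}{G}\le0.0588D\sigma^4+0.2\sigma^2=\frac{0.0588u^4+0.2u^2}{D}.
\]
This gives $|\Wt|\le e^{-0.6u^2}$, because $K_2/2-0.0588-0.2/12>0.6$. The argument $\phi=\im\log\Wt$ satisfies
\[
|\phi|\le|\eps|\theta+\Bigl(\frac{DK_3}6+\frac1{24}+\frac{0.34}6\Bigr)\theta^3\le\frac{0.02u+0.342u^3}{\sqrt D}.
\]
The second bound follows from $|\re\Wt-G|\le|\Wt|\bigl(\phi^2/2+\log(|\Wt|/G)\bigr)$.

Now let $\theta\ge\pi/3$. Lemma~\ref{lem:eta} gives
\[
|(\eps-\eta)W|\le(0.0175+0.17+0.125)\,\sigma^2|\Wt|.
\]
Put $t=\sigma^2\in[1,4]$. Using $\theta-\sin\theta\le\frac\pi4\sigma^2$, we get
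\[
\log(\sigma^2|\Wt|)\le\log t+0.4t-D\Bigl(\frac{K_2}2t-0.0588t^2\Bigr).
\]
The right side decreases on $[1,4]$, and its value at $t=1$ is less than $0.4-0.616D$.
\end{proof}

\subsection{An explicit estimate}

\begin{prop}[Explicit error bound]\label{prop:explicit}
For every $d\ge10$,
\[
\Bigl|\tau_d-\lambda d-b-\frac cD\Bigr|<\frac1{2D^{3/2}} .
\]
\end{prop}

\begin{proof}
Choose $M$ so that $\eps=c/D\pm\frac12D^{-3/2}$. Then $|\eps|\le0.21/D$ and $M\ge D$. Since $c=\kappa/K_2$,
\[
\Lambda_0:=\int_0^\infty(\eps-\kappa\sigma^2)G\,d\sigma=\Bigl(\eps-\frac cD\Bigr)\sqrt{\frac{\pi}{2K_2D}} .
\]
So $\Lambda_0$ has the chosen sign, and $|\Lambda_0|>0.539D^{-2}$. We bound $\Lambda-\Lambda_0$ in three parts. The moments $\int_0^\infty u^ke^{-0.6u^2}du$ for $k=2,3,4,6,8$ are less than $0.954$, $1.389$, $2.384$, $9.932$, and $57.94$, respectively.

By Lemma~\ref{lem:gauss} and $|\eps-\kappa\sigma^2|\le(0.21+0.076u^2)/D$,
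\[
\int_0^1|\eps-\kappa\sigma^2|\,|\re\Wt-G|\,d\sigma\le0.56D^{-5/2}\le0.17D^{-2}.
\]
By Lemmas~\ref{lem:eta} and~\ref{lem:gauss},
\[
\int_0^1|\eta-\kappa\sigma^2|\,|\Wt|\,d\sigma\le\frac{1.389}{6}D^{-2}\le0.24D^{-2}.
\]
What remains is the range $\theta\ge\pi/3$ in $\Lambda$, the range $\sigma\ge1$ in $\Lambda_0$, and $R$. Together these contribute at most
\[
\frac{2\pi}3\cdot0.47e^{-0.616D}+0.1e^{-0.675D}+4^{-d}\le0.1D^{-2}.
\]
Thus $|\Lambda-\Lambda_0|\le0.51D^{-2}<|\Lambda_0|$. By Lemma~\ref{lem:integral}, $F_d$ has opposite signs at the two choices of $M$, so $M_d$ lies between them.
\end{proof}

\begin{prop}[Location of all thresholds]\label{prop:location}
Let $\ell_d=\lambda d+b$.
\begin{enumerate}
\item[(a)] For $0\le d\le112$, the numbers $\tau_d$ and $\ell_d$ lie strictly between the same two consecutive integers.
\item[(b)] For $d\ge113$, we have $\ell_d+\dfrac{0.009}{D}<\tau_d<\ell_d+\dfrac{1}{9D}$.
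\end{enumerate}
In particular, the sequence $\tau_d$ is strictly increasing.
\end{prop}

\begin{proof}
Part (b) follows from Proposition~\ref{prop:explicit}, since $1/(2\sqrt D)<0.047$. For $d\le9$, part (a) follows from Proposition~\ref{prop:threshold} and Table~\ref{tab:small}.

For the other cases, let $\|\cdot\|$ denote the distance to the nearest integer. If $10\le d\le20$ and $d\ne19$, then $|\tau_d-\ell_d|<0.017$ and $\|\ell_d\|>0.038$. If $d=19$, then $|\tau_d-\ell_d|<0.008$ and $\|\ell_d\|>0.015$. If $21\le d\le112$, then $|\tau_d-\ell_d|<0.007$, and we claim that $\|\ell_d\|>0.0071$. Indeed,
\begin{equation}\label{eq:113}
\ell_{113}=356.999997\ldots,
\end{equation}
and $\|q\lambda\|\ge\|86\lambda\|>0.00713$ for $0<q<133$, because $86$ and $133$ are denominators of consecutive convergents of $\lambda$.
\end{proof}

\begin{table}[htbp]
\[
\begin{array}{c||cccccccccc}
d&0&1&2&3&4&5&6&7&8&9\\\hline
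\lfloor\ell_d\rfloor&3&6&9&12&16&19&22&25&28&31\\\hline
n=\lfloor\ell_d\rfloor&0.50&0.60&0.65&0.68&0.98&0.95&0.92&0.91&0.89&0.88\\
n=\lceil\ell_d\rceil&1.50&1.21&1.09&1.02&1.32&1.23&1.17&1.12&1.08&1.05
\end{array}
\]
\caption{The ratio $a(n,d+1)/a(n,d)$ at the two integers $n$ nearest to $\ell_d$.}\label{tab:small}
\end{table}

\subsection{One more term}

\begin{prop}[Asymptotic expansion]\label{prop:expansion}
As $d\to\infty$,
\[
\tau_d=\lambda d+b+\frac{c}{d+\beta-c'/c}+O(d^{-3}).
\]
\end{prop}

\begin{proof}
Take $M=M_d$, so that $\Lambda=0$ and $|\eps|\le0.21/D$. For a fixed function $f$ analytic near the arc $|\theta|\le\pi/3$, put
\[
\langle f\rangle=\int_{-\pi/3}^{\pi/3}fW\,d\theta\bigg/\int_{-\pi/3}^{\pi/3}W\,d\theta .
\]
By Lemma~\ref{lem:gauss}, both the denominator and $\int_{-\pi/3}^{\pi/3}|W|\,d\theta$ have order $D^{-1/2}$. Hence $\langle f\rangle=O(1)$. The same lemma and $\Lambda=0$ give $\eps=\langle\eta\rangle+O(e^{-D/2})$.

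The function $f^*$ is also analytic near the arc. Integrating $(f^*W)'$ and using \eqref{eq:ode}, we obtain
\begin{equation}\label{eq:stein}
\langle f\rangle=f(r)+\frac1D\bigl(\langle\Dcal f\rangle+\eps\langle f^*\rangle-\langle\eta f^*\rangle\bigr)+O(e^{-D/2}).
\end{equation}
This shows first that $\langle f\rangle=f(r)+O(1/D)$ for every such $f$. Feeding this back into \eqref{eq:stein} and using $\eta(r)=0$, we get
\[
\langle f\rangle=f(r)+\Dcal f(r)/D+O(D^{-2}).
\]

Now apply \eqref{eq:stein} to $f=\eta$. Since $\eta^*(r)=0$, we have $\eps\langle\eta^*\rangle=O(D^{-2})$. Since $\eta\eta^*$ vanishes to third order at $r$, we have $\Dcal(\eta\eta^*)(r)=0$, and so $\langle\eta\eta^*\rangle=O(D^{-2})$. Therefore
\[
\eps=\frac{\langle\Dcal\eta\rangle}{D}+O(D^{-3})=\frac cD+\frac{c'}{D^2}+O(D^{-3})=\frac{c}{D-c'/c}+O(D^{-3}).\qedhere
\]
\end{proof}

\section{Formulas and bounds}\label{sec:formulas}

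We use the following transcendence measure, a special case of results on logarithms of algebraic numbers \cite{Mahler,Waldschmidt}.

\begin{thm}[A transcendence measure for $L$]\label{thm:measure}
For each $k$ there are $A,\omega>0$ with the following property. If $f\in\mathbb Z[t]$ is nonzero, has degree at most $k$, and has coefficients at most $H$ in absolute value, then $|f(L)|\ge AH^{-\omega}$.
\end{thm}

In particular $L$ is transcendental, and $\lambda$ is irrational.

\subsection{A formula for every $n$}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Since $y>-1$, the number of $d\ge0$ with $\ell_d<n$ is $\lceil y\rceil$. By \eqref{eq:count}, the most frequent set is unique and has size $\lceil y\rceil$, provided that $n-\tau_d$ and $n-\ell_d$ have the same nonzero sign for every $d$.

By Proposition~\ref{prop:location}, this can fail for $d$ only if $d\ge113$ and $\ell_d\le n\le\tau_d$. In that case $\lambda D>n$, so
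\[
0\le y-d<\frac1{9\lambda D}<\frac1{8n}.
\]
Then $d=\lfloor y\rfloor$ and $\tau_{d-1}<n<\tau_{d+1}$, so the only possible sizes are $d$ and $d+1$. This proves (a).

Such a failure requires $n\ge\ell_{113}>356$. At $n=357$, equation \eqref{eq:113} gives $\lceil y\rceil=114$, while
\[
\tau_{113}>356.999997+\frac{0.009}{116}>357 .
\]
Thus $d(357)=113$.

Finally, suppose that $d(n)=\lceil\alpha n+\alpha'\rceil$ for all $n$. By (a), $\alpha=1/\lambda$. The values of $y$ are dense modulo $1$, so (a) also forces $\alpha'=-b/\lambda$, and the formula fails at $n=357$. For a floor, the same argument forces $\lfloor y\rfloor+1$, which also fails there.
\end{proof}

The \emph{plateau} at height $d\ge1$ is the set of $n$ with $d(n)=d$, and its \emph{width} is its cardinality.

\begin{cor}[Plateaus]\label{cor:plateaus}
Every plateau has width three or four. The heights of consecutive plateaus of width four differ by seven or eight. The sequence of widths is not eventually periodic.
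\end{cor}

\begin{proof}
The width at height $d$ is $\lfloor\tau_d\rfloor-\lfloor\tau_{d-1}\rfloor$. By Proposition~\ref{prop:location}, $\lfloor\tau_d\rfloor=\lfloor\ell_d+t_d\rfloor$ for some $0\le t_d<0.001$. So the total width of $j$ consecutive plateaus is within $1.001$ of $j\lambda$. For $j=1$ it is $3$ or $4$, for $j=7$ it is at most $22$, and for $j=8$ it is at least $25$. This proves the first two claims. The third holds because the average width $\lambda$ is irrational.
\end{proof}

\subsection{Exceptions to the corrected formula}

Put
\[
\varphi(n)=\frac{n-b}{\lambda}-\frac{c}{n+c_1}.
\]
We will show that each exception gives a lattice point very near this hyperbola, and that five such points of comparable size would give too good a rational approximation to $c^2$.

\begin{lemma}[Approximating $c^2$]\label{lem:c2}
There is an $\omega>0$ such that $|c^2U-V|\gg\max(|U|,|V|)^{-\omega}$ for all pairs of integers $(U,V)\ne(0,0)$.
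\end{lemma}

\begin{proof}
The Taylor coefficients of $g(re^s)$ and $h(re^s)$ lie in $\mathbb Q(\sqrt2)[L]$. So $c$ is a rational function of $L$ over $\mathbb Q(\sqrt2)$, and we claim that this function is not constant.

Regard $L$ as a variable and let it tend to $1+\sqrt2$. Then $K_2\to0$, while $K_3$ and $\vartheta g(r)$ have nonzero limits. Put $t=K_3/(2K_2)$. If we keep only the pole of highest order in each coefficient, the expansion of $\vartheta B/B$ begins $-t+t^2s-t^3s^2$. Hence $\beta\sim t^2/K_2$ and $\kappa\sim2t^3$. Thus $c\sim K_3^3/(4K_2^4)$ has a pole, which proves the claim.

Write $c^2=R_1(L)/R_2(L)$ with $R_1,R_2\in\mathbb Z[\sqrt2][t]$. By the claim, $f_0=UR_1-VR_2$ is nonzero. Let $\bar f_0$ be its conjugate under $\sqrt2\mapsto-\sqrt2$, and let $H=\max(|U|,|V|)$. Then $f_0\bar f_0$ is a nonzero integer polynomial of bounded degree with coefficients $O(H^2)$, and $\bar f_0(L)=O(H)$. Now apply Theorem~\ref{thm:measure} to $f_0\bar f_0$.
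\end{proof}

\begin{prop}[Lattice points near the hyperbola]\label{prop:five}
There is a $\delta>0$ such that, for each fixed $A>0$ and all large $X$, at most four integers $n\in[X,X^{1+\delta}]$ satisfy $\|\varphi(n)\|\le An^{-3}$.
\end{prop}

\begin{proof}
Fix $\delta>0$ with $20\delta(1+\omega)<2$, where $\omega$ is as in Lemma~\ref{lem:c2}. Suppose that $n_1<\cdots<n_5$ are five such integers. Let $d_i$ be the integer nearest to $\varphi(n_i)$, and put $u_i=n_i+c_1$. For $i<j<k$, define
\[
v_{ijk}=\frac{(u_j-u_i)(u_k-u_i)(u_k-u_j)}{u_iu_ju_k},\qquad
\Delta_{ijk}=-\det\begin{pmatrix}1&n_i&d_i\\1&n_j&d_j\\1&n_k&d_k\end{pmatrix}\in\mathbb Z .
\]
Then $0<v_{ijk}\le u_k/u_i\ll X^\delta$, and column operations give
\begin{equation}\label{eq:det}
\Delta_{ijk}=c\,v_{ijk}+O\bigl((u_k-u_i)u_i^{-3}\bigr)=c\,v_{ijk}+O(X^{\delta-2}).
\end{equation}

We first show that no $\Delta_{ijk}$ is zero. If one were, \eqref{eq:det} would give
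\[
(u_j-u_i)(u_k-u_j)\ll u_ju_k/u_i^2\ll X^{2\delta}.
\]
Both factors on the left are at least $1$, so $u_k\le2u_i$ for large $X$. The same inequality then gives $n_j-n_i=O(1)$. But $d_j-d_i=(n_j-n_i)/\lambda+O(X^{-2})$, which is impossible for large $X$ since $\lambda$ is irrational.

Next we find a polynomial relation among the $v_{ijk}$. For $\{i,j,k\}=\{1,2,3\}$ with $j<k$, put
\[
N_i=v_{jk4}\,v_{jk5}\,v_{i45},\qquad A_i=\frac{(u_k-u_j)^2}{u_ju_k}.
\]
Then $N_i=\Theta A_i$, where
\[
\Theta=\frac{(u_5-u_4)\prod_{l=1}^3(u_4-u_l)(u_5-u_l)}{u_1u_2u_3u_4^2u_5^2}
\]
does not depend on $i$. Let $Y(t_1,t_2,t_3)=t_1^2+t_2^2+t_3^2-2(t_1t_2+t_1t_3+t_2t_3)$. Direct expansion shows that $Y(A_1,A_2,A_3)=A_1A_2A_3=v_{123}^2$. Therefore the integer polynomials
\[
\mathcal U(v)=Y(N_1,N_2,N_3)^3,\qquad\mathcal V(v)=(v_{123}N_1N_2N_3)^2
\]
take the same value $\Theta^6v_{123}^6$. They are homogeneous of degrees $18$ and $20$ in the $v_{ijk}$, so $c^2\,\mathcal U(cv)=\mathcal V(cv)$.

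Now let $U=\mathcal U(\Delta)$ and $V=\mathcal V(\Delta)$. These are integers of size $O(X^{20\delta})$, and $V\ne0$. By \eqref{eq:det}, we have $c^2U-V=O(X^{20\delta-2})$. For large $X$ this contradicts Lemma~\ref{lem:c2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $n$ be a large exception. By \eqref{eq:count}, there is a $d$ for which $(n-\tau_d)/\lambda$ and $\varphi(n)-d$ do not have the same nonzero sign. This forces $d=n/\lambda+O(1)$. Both numbers then equal $y-d+O(1/n)$, so $y-d=O(1/n)$. By the definition of $c_1$,
\[
\lambda(d+\beta-c'/c)=n+c_1+O(1/n).
\]
Proposition~\ref{prop:expansion} now gives
\[
(n-\tau_d)/\lambda=\varphi(n)-d+O(n^{-3}).
\]
Since the two signs do not agree, $\varphi(n)-d=O(n^{-3})$. By Proposition~\ref{prop:five}, there are at most four exceptions in $[X,X^{1+\delta}]$ for large $X$. Apart from a bounded initial segment, $[1,x]$ is covered by $O(\log\log x)$ such intervals.
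\end{proof}

\subsection{The size of the maximum}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $d=d(n)=n/\lambda+O(1)$, and put $k=d+1$ and $m=n-d$. Then $m-\mu k=O(1)$. Cauchy's formula and Lemma~\ref{lem:phi} give
\[
k!\,S(m,k)=\frac{m!\,(e^r-1)^k}{2\pi r^m}\int_{-\pi}^{\pi}e^{k\Phi(\theta)-i(m-\mu k)\theta}\,d\theta
=\frac{m!\,(e^r-1)^k}{r^m\sqrt{2\pi K_2k}}\bigl(1+O(1/n)\bigr).
\]
Stirling's formula gives
\[
d!\,m!=n!\,\frac{\sqrt{2\pi\mu n}}{\lambda}\,\frac{\mu^{m}}{\lambda^{n}}\bigl(1+O(1/n)\bigr).
\]
Substituting into \eqref{eq:dnpt}, we find
\[
a(n,d)=n!\,\frac{e^r-1}{2}\sqrt{\frac{\mu}{\lambda K_2}}\,\Bigl(\frac{2\mu}{r\lambda}\Bigr)^{n}\Bigl(\frac{r(e^r-1)}{4\mu}\Bigr)^{d}\bigl(1+O(1/n)\bigr).
\]
The theorem follows from the identities $r(e^r-1)=4\mu$, $\ r\lambda/(2\mu)=\sqrt2-1+L$, $\ e^r-1=2(1+\sqrt2)$, and $K_2/\mu=1-(\sqrt2-1)L$.
\end{proof}

\section{Further questions}\label{sec:further}

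Theorem~\ref{thm:exact} leaves room for a very thin set of exceptions.

\begin{question}
Is the most frequent pinnacle set unique for every $n$, and is $d(n)=\lceil\varphi(n)\rceil$ for every $n$?
\end{question}

A large exception satisfies $\|\varphi(n)\|=O(n^{-3})$. Since $\sum n^{-3}$ converges, one expects only finitely many. A tie at sizes $d$ and $d+1$ would be a solution of
\[
(d+1)(d+2)\,S(n-d-1,d+2)=4\,S(n-d,d+1).
\]
Excluding such solutions resembles Wegner's problem on tied maxima in the rows of the Stirling triangle, discussed in \cite{CP}.

For the uncorrected formula the expectation is different. It fails when $(n-b)/\lambda$ exceeds an integer by less than about $c/n$, and $\sum c/n$ diverges.

\begin{question}
Is $d(n)\ne\lceil(n-b)/\lambda\rceil$ for infinitely many $n$?
\end{question}

\end{document}
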